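\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\textup{loc}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the $A_\infty$-property]{Harmonic and Constraint Maps:\\ a Short Proof of the $A_\infty$-Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli, Guerra, Kim and Shahgholian showed that $|Du|$ is an $A_\infty$-weight whenever $u$ is a minimizing harmonic map or a minimizing constraint map. We give a short proof, with the same dependence of the constants. It rests on a direct computation showing that, at small energy, Almgren's frequency becomes monotone after multiplication by an explicit function of the energy. The argument needs neither higher integrability nor any unique continuation theorem for linear equations. We also deduce, by an elementary argument, the unique continuation theorem of the same authors for the projected image of a constraint map.
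\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the unique continuation principle (UCP) for maps $u\in W^{1,2}(\Omega;N)$ that minimize the Dirichlet energy
\[
\cE[u]=\int_\Omega |Du|^2\,dx
\]
among $N$-valued maps agreeing with $u$ outside a compact subset of $\Omega$. We call such maps \emph{minimizers}. The set $\Omega\subset\R^n$ is open and connected, and the target $N\subset\R^m$ is of one of two kinds:
\begin{itemize}
\item[(H)] a smooth compact manifold without boundary (\emph{harmonic maps});
\item[(C)] the closure $\overline M$ of a smooth domain $M$ whose complement $M^c$, the obstacle, is compact (\emph{constraint maps}).
\end{itemize}

By the work of Schoen--Uhlenbeck \cite{SU}, Duzaar \cite{D} and Luckhaus \cite{L}, a minimizer is regular outside a small closed set. Near a regular point one has $|\Delta u|\le C|Du|$, and the UCP for this inequality is classical. The qualitative statement is due to Aronszajn \cite{A}, and the approach through doubling estimates and Muckenhoupt weights to Garofalo--Lin \cite{GL1,GL2}. However, the constant $C$ blows up at the singular set. Figalli, Guerra, Kim and Shahgholian obtained a quantitative UCP across the singularities in \cite{FGKS1}, and in \cite{FGKS2} they improved it to the statement that $|Du|$ is an $A_\infty$-weight (see Definition \ref{def:Ainfty}). Our purpose is to give a simpler proof of their theorem, which we state as follows.

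\begin{thm}\label{thm:main}
Let $u\in W^{1,2}(B_4;N)$ be a minimizer. Then $|Du|\in A_\infty(B_1)$. More precisely, if $u$ is not constant, then
\begin{equation}\label{eq:hyp}
\int_{B_3}|Du|^2\ge\lambda,\qquad \|u\|_{W^{1,2}(B_4)}^2\le\Lambda
\end{equation}
for some $\lambda,\Lambda>0$. Whenever \eqref{eq:hyp} holds, we have
\begin{equation}\label{eq:main}
\bigg(\fint_{B_{2r}(x)}|Du|^2\bigg)^{\frac12}\le C\fint_{B_r(x)}|Du|\qquad\text{for all }x\in B_2,\ 0<r\le1,
\end{equation}
and both $C$ and the $A_\infty$-constants of $|Du|$ depend only on $n,N,\lambda,\Lambda$.
\end{thm}

\begin{rem}
This contains \cite[Theorems 1.4 and 6.3]{FGKS2} and their version for constraint maps \cite[Remark 6.10]{FGKS2}. Indeed, the lower bound there is imposed on a ball $B_1(y_0)\subset B_3$, and in case (H) the $L^2$-norm of $u$ is bounded in terms of $n$ and $N$.
\end{rem}

The proof in \cite{FGKS2} treats the reverse H\"older inequality and the doubling property separately. The former comes from a Caccioppoli inequality and Gehring's lemma. For the latter, one introduces the \emph{critical scale} at which the normalized energy reaches a small threshold. Two compactness arguments, both using Aronszajn's theorem, fix the threshold and bound the frequency above this scale. Higher integrability then excludes concentration of energy in thin annuli. Finally, the frequency theory of linear elliptic systems, developed in \cite[Appendix B]{FGKS1} after \cite{GL1,GL2}, is invoked below the critical scale.

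We keep two ideas from \cite{FGKS1,FGKS2}: the critical scale, and the combination of compactness with the qualitative UCP. The other steps are replaced by one computation, which is carried out on the nonlinear system itself. Let $E(r)$ be the normalized energy in $B_r$ and $H(r)$ the normalized integral of $|u-u(0)|^2$ over $\partial B_r$. We show that, at small energy,
\begin{equation}\label{eq:intro}
r\longmapsto\Big(1-C_1E(r)^{\frac1{2n}}\Big)^{-2n}\,\frac{E(r)}{H(r)}\qquad\text{is non-decreasing}.
\end{equation}
This gives the qualitative UCP, and it also gives \eqref{eq:main} below the critical scale. A single compactness argument covers the remaining scales. As \eqref{eq:main} contains both doubling and the reverse H\"older inequality, nothing further is required. The only facts about minimizers that we quote are the Euler--Lagrange system, the monotonicity formula, $\e$-regularity and compactness, all of which are used in \cite{FGKS2} as well.

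The frequency $E/H$ is due to Almgren \cite{Alm}, and Gromov--Schoen \cite{GS} used it for harmonic maps into non-positively curved spaces. The idea of integrating errors of the form $E^{\beta-1}E'$ appears in the work of De Lellis--Spadaro \cite{DS}. Ferreri--Spolaor--Velichkov \cite{FSV} applied it to the UCP for $C^{1,\alpha}$ minimizers of scalar functionals, and theirs is the closest precedent for \eqref{eq:intro} that we know. In those two papers the errors are estimated through a Whitney decomposition. Here the inner variation produces no error, and the error in the outer variation is controlled by the oscillation of $u$, so Morrey's inequality suffices.

\medskip

The other main result of \cite{FGKS2} is a UCP for the projected image $\Pi\circ u$ of a constraint map. Here $\Pi$ is the nearest point projection onto $\partial M$, defined in a tubular neighborhood $\cN(\partial M)$, and we write $\nu$ for the unit normal to $\partial M$ that points into $M$. The following is \cite[Theorem 1.2]{FGKS2}, with the constancy of $\Pi\circ u$ made precise as in \cite[Proposition 4.1]{FGKS2}.

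\begin{thm}\label{thm:proj}
Let $u\in W^{1,2}(\Omega;\overline M)$ be a minimizer, and assume that
\begin{equation}\label{eq:ray}
y+t\nu(y)\in M\qquad\text{for all }y\in\partial M,\ t>0.
\end{equation}
If $u\in\cN(\partial M)$ a.e.\ in a ball $B\subset\Omega$, and $D(\Pi\circ u)=0$ on a set $F\subset B$ with $|F|>0$, then $u=y_0+h\,\nu(y_0)$ in $\Omega$, where $y_0\in\partial M$ and $h\ge0$ is harmonic. Assumption \eqref{eq:ray} cannot be dropped.
\end{thm}

The original proof applies Aronszajn's theorem to an elliptic inequality for $\Pi\circ u$ that comes from \cite{FKS}. We need no equation for $\Pi\circ u$. Theorem \ref{thm:main} places $F$ in the region where $u$ is analytic, and Hopf's lemma then concludes the proof.

\medskip

Section \ref{sec:prelims} lists the standard facts that we use. We prove \eqref{eq:intro} in Section \ref{sec:freq}, Theorem \ref{thm:main} in Section \ref{sec:Ainfty}, and Theorem \ref{thm:proj} in Section \ref{sec:proj}. Section \ref{sec:further} comments on the scope of the argument.

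\section{Notation and standard facts}\label{sec:prelims}

We use the local notion of $A_\infty$-weight from \cite[Definition 6.1]{FGKS2}.

\begin{defn}\label{def:Ainfty}
A function $0\le\omega\in L^1(B_4)$ belongs to $A_\infty(B_1)$, with $A_\infty$-constants $C,\e>0$, if
\[
\bigg(\fint_{B_r(x)}\omega^{1+\e}\bigg)^{\frac1{1+\e}}\le C\fint_{B_{2r}(x)}\omega
\qquad\text{and}\qquad
\int_{B_{2r}(x)}\omega\le C\int_{B_r(x)}\omega
\]
whenever $B_{2r}(x)\subset B_2$.
\end{defn}

Consider the scale-invariant quantities
\[
E(u,x,r):=r^{2-n}\int_{B_r(x)}|Du|^2,\qquad J(u,x,r):=r^{1-n}\int_{B_r(x)}|Du|.
\]
We write $E(r)$ and $J(r)$ when $u$ and $x$ are fixed. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:JE}
J(r)^2\le|B_1|\,E(r).
\end{equation}
Up to the value of $C$, estimate \eqref{eq:main} is the reverse inequality $E(2r)\le CJ(r)^2$.

Minimizers have the following properties, where $K\ge1$ and $\e_0>0$ depend only on $n$ and $N$.
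\begin{enumerate}
\item[(i)] \emph{Euler--Lagrange system.} The distribution $\Delta u$ is an $L^1$ function, and $|\Delta u|\le K|Du|^2$ a.e. In case (C), moreover, $\Delta u=0$ a.e.\ on $\{u\in M\}$.
\item[(ii)] \emph{Monotonicity formula.} If $B_s(x)\subset\Omega$ and $0<r<s$, then
\[
E(u,x,s)-E(u,x,r)=2\int_{B_s(x)\setminus B_r(x)}|y-x|^{2-n}|\partial_ru|^2\,dy,
\]
where $\partial_r$ denotes the radial derivative about $x$.
\item[(iii)] \emph{$\e$-regularity.} If $B_{2r}(x)\subset\Omega$ and $E(u,x,2r)\le\e_0$, then $u\in C^{1,1}(\overline{B_r(x)})$ and $|Du|\le K/r$ in $B_r(x)$.
\item[(iv)] \emph{Compactness.} A sequence of minimizers that is bounded in $W^{1,2}(\Omega)$ has a subsequence converging strongly in $W^{1,2}_\loc(\Omega)$ to a minimizer.
\end{enumerate}
For (H), see \cite[\S\S2.2--2.4 and 2.9]{Simon}. For (C), see \cite{D,L,FKS} and the summary in \cite[\S2.2]{FGKS1}.

The singular set is $\Sigma:=\{x\in\Omega:\lim_{r\downarrow0}E(u,x,r)>0\}$. By (iii), it is relatively closed and $u\in C^1(\Omega\setminus\Sigma)$. Since $|Du|^2\in L^1$, it is empty if $n\le2$ and $\cH^{n-2}$-null if $n\ge3$, see \cite[\S2.4.3]{EG}. In particular, almost every line in any given direction misses $\Sigma$, so $\Omega\setminus\Sigma$ is connected.

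We shall also use two routine estimates, whose proofs we include.

\begin{lem}\label{lem:routine}
Let $u\in W^{1,2}(\Omega;N)$ be a minimizer. There is $C=C(n,N)$ such that:
\begin{enumerate}
\item[(a)] if $B_{2r}(x)\subset\Omega$ and $E(u,x,2r)\le\e_0$, then $r\sup_{B_{r/2}(x)}|Du|\le CJ(u,x,r)$;
\item[(b)] if $\Omega=B_4$, then $\|u\|_{L^\infty(B_3)}\le C(1+\|u\|_{L^2(B_4)})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $x=0$ and $r=1$, so that $|\Delta u|\le K^2|Du|$ in $B_1$. Let $z\in B_1$ be a point where $(1-|z|)^n|Du(z)|$ attains its maximum $Q$. The gradient estimate for Poisson's equation reads\footnote{The radial solution of $\Delta G=\delta_0-|B_s|^{-1}\chi_{B_s}$ that vanishes outside $B_s$ satisfies $\|DG\|_{L^1}\le s$, and $Du(z)-\fint_{B_s(z)}Du=(DG*\Delta u)(z)$.}
\[
|Du(z)|\le\fint_{B_s(z)}|Du|+s\,\|\Delta u\|_{L^\infty(B_s(z))}.
\]
With $s=\theta(1-|z|)$ and $\theta=2^{-n-1}K^{-2}$, it gives $Q\le\theta^{-n}|B_1|^{-1}J(1)+\frac12Q$, and (a) follows.

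(b) This is trivial in case (H). In case (C), choose $a$ with $M^c\subset\{|y|\le a\}$ and let $w=\pm u^i-a$. By (i) and Kato's inequality, $\Delta w^+\ge\chi_{\{w>0\}}\Delta w=0$. The mean value inequality for $w^+$ gives (b).
\end{proof}

\section{Monotonicity of the frequency at small energy}\label{sec:freq}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:freq}
There is $\e_1=\e_1(n,N)\in(0,\e_0]$ with the following property. Let $u$ be a minimizer in $B_{4R}(x)$ with $E(4R)\le\e_1$ and $E(2R)>0$. Then:
\begin{enumerate}
\item[(a)] $E(r)>0$ for all $0<r\le2R$;
\item[(b)] if $E(2R)\le LE(R)$, then $E(2r)\le C(n,N,L)\,J(r)^2$ for all $0<r\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $x=0$ and $R=\frac12$. By (iii), $u\in C^{1,1}(\overline{B_1})$ and $|Du|\le K$ in $B_1$. Set
\[
v:=u-u(0),\qquad H(r):=r^{1-n}\int_{\partial B_r}|v|^2\quad(0<r\le1).
\]
By (ii), direct differentiation and the divergence theorem,
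\begin{equation}\label{eq:deriv}
\frac r2E'=r^{3-n}\int_{\partial B_r}|\partial_ru|^2,\qquad
\frac r2H'=r^{2-n}\int_{\partial B_r}v\cdot\partial_ru=E+r^{2-n}\int_{B_r}v\cdot\Delta u.
\end{equation}
To estimate the last term we use Morrey's inequality with exponent $2n$:
\[
\sup_{B_r}|v|^{2n}\le C(n)\,r^n\int_{B_r}|Du|^{2n}\le C(n)K^{2n-2}E(r).
\]
By (i), it follows that
\[
|v\cdot\Delta u|\le\eta(r)|Du|^2\quad\text{in }B_r,\qquad\text{where }\eta:=C_1E^{\frac1{2n}}
\]
and $C_1=C_1(n,N)$. We fix $\e_1\le\e_0$ with $C_1\e_1^{1/(2n)}\le\frac12$. Then $\eta\le\frac12$, and \eqref{eq:deriv} gives
\begin{equation}\label{eq:H'}
\frac12E\le(1-\eta)E\le\frac r2H'\le\frac32E.
\end{equation}

Since $E$ is continuous and non-decreasing, $\{r\in(0,1]:E(r)>0\}$ is an interval $(r_0,1]$ with $r_0\ge0$. On this interval $H>0$, by \eqref{eq:H'}. Also $H(r)\to0$ as $r\downarrow r_0$, because $v(y)=0$ for $|y|\le r_0$. The Cauchy--Schwarz inequality in \eqref{eq:deriv} gives $(\frac r2H')^2\le H\cdot\frac r2E'$, and so, by \eqref{eq:H'},
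\[
(1-\eta)EH'\le\frac r2(H')^2\le HE'.
\]
As $\eta E'/E=2n\eta'$, we can rewrite this on $(r_0,1]$ as
\[
\frac{H'}{H}\le\frac1{1-\eta}\,\frac{E'}{E}=\frac{E'}{E}+\frac{2n\eta'}{1-\eta}.
\]
In other words $(1-\eta)^{-2n}E/H$ is non-decreasing, which is \eqref{eq:intro}. Therefore
\begin{equation}\label{eq:kappa}
E\le\kappa H\quad\text{on }(r_0,1],\qquad\text{where }\kappa:=4^n\frac{E(1)}{H(1)}.
\end{equation}
By \eqref{eq:H'} and \eqref{eq:kappa} we have $rH'\le3\kappa H$, which integrates to
\begin{equation}\label{eq:growth}
H(t)\le(t/s)^{3\kappa}H(s)\qquad\text{for }r_0<s\le t\le1.
\end{equation}
If $r_0$ were positive, letting $s\downarrow r_0$ would give $H(1)=0$. Hence $r_0=0$, which proves (a).

For (b), note that \eqref{eq:H'} gives $H(1)\ge\int_{1/2}^1E(r)\,dr\ge\frac12E(\frac12)$, so that $\kappa\le2\cdot4^nL$. For $r\le\frac12$, Lemma \ref{lem:routine}(a) gives $|v|\le CJ(r)$ on $\partial B_{r/2}$. Thus, by \eqref{eq:kappa} and \eqref{eq:growth},
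\[
E(2r)\le\kappa H(2r)\le\kappa\,4^{3\kappa}H(r/2)\le C(n,N,L)\,J(r)^2.\qedhere
\]
\end{proof}

Part (a) already yields the qualitative UCP.

\begin{cor}\label{cor:ucp}
A minimizer in $\Omega$ that is constant on some ball is constant.
\end{cor}

\begin{proof}
Let $Z\subset\Omega\setminus\Sigma$ be the non-empty open set of points near which $u$ is constant. Given $x\in\overline Z\cap(\Omega\setminus\Sigma)$, choose $R$ such that $\overline{B_{4R}(x)}\subset\Omega$ and $E(u,x,4R)<\e_1$. Both conditions still hold at a point $y\in Z\cap B_R(x)$ close enough to $x$. Since $E(u,y,r)=0$ for small $r$, Lemma \ref{lem:freq}(a) forces $E(u,y,2R)=0$, and so $x\in Z$. As $\Omega\setminus\Sigma$ is connected, it coincides with $Z$. Hence $Du=0$ a.e.\ in $\Omega$.
\end{proof}

\section{Quantitative unique continuation and the \texorpdfstring{$A_\infty$}{A-infinity}-property}\label{sec:Ainfty}

At scales where the energy is not small, a lower bound on $J$ is all that we need.

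\begin{lem}\label{lem:lower}
There is $c=c(n,N,\lambda,\Lambda)>0$ such that every minimizer in $B_4$ satisfying \eqref{eq:hyp} has
\[
J(u,x,r)\ge c\qquad\text{for all }x\in B_2,\ \tfrac1{16}\le r\le1.
\]
\end{lem}

\begin{proof}
Otherwise there are minimizers $u_k$ satisfying \eqref{eq:hyp} and points $x_k\to x\in\overline{B_2}$ such that $\int_{B_{1/16}(x_k)}|Du_k|\to0$. By (iv), a subsequence converges strongly in $W^{1,2}_\loc(B_4)$ to a minimizer $u$. Then $Du=0$ in $B_{1/32}(x)$ and $\int_{B_3}|Du|^2\ge\lambda$, contrary to Corollary \ref{cor:ucp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $u$ is constant there is nothing to prove. Otherwise \eqref{eq:hyp} holds for some $\lambda,\Lambda>0$, by Corollary \ref{cor:ucp}. All constants below depend only on $n,N,\lambda,\Lambda$. Fix $x\in B_2$. We have to show that
\begin{equation}\label{eq:goal}
E(2r)\le CJ(r)^2\qquad\text{for }0<r\le1.
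\end{equation}
By (ii),
\begin{equation}\label{eq:upper}
E(r)\le E(2)\le2\Lambda\qquad\text{for }0<r\le2.
\end{equation}
Lemma \ref{lem:lower} gives $J\ge c_1>0$ on $[\frac1{16},1]$. Let $\delta:=\min\{\e_1,c_1^2/|B_1|\}$. Then $E(\frac14)\ge\delta$ by \eqref{eq:JE}, and we can define the critical scale
\[
R:=\inf\big\{r\in(0,\tfrac1{16}]:E(4r)\ge\delta\big\}.
\]

\emph{Scales $r\ge R$.} Let $r\in(0,\frac1{16}]$ with $r\ge R$, and consider the minimizer $w(y):=u(x+4ry)$ in $B_4$. Then
\[
\int_{B_3}|Dw|^2\ge E(4r)\ge\delta,\qquad\int_{B_4}|Dw|^2=4^{n-2}E(16r)\le4^n\Lambda.
\]
Moreover $|w|\le C$ by Lemma \ref{lem:routine}(b), since $B_{16r}(x)\subset B_3$. Lemma \ref{lem:lower}, applied to $w$, gives
\begin{equation}\label{eq:c2}
J(r)=J(w,0,\tfrac14)\ge c_2>0.
\end{equation}
Thus $J(r)\ge\min\{c_1,c_2\}$ for all $r\in(0,1]$ with $r\ge R$, and for these radii \eqref{eq:goal} follows from \eqref{eq:upper}.

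\emph{Scales $r<R$.} Here $R>0$, so $E(4R)=\delta\le\e_1$ by continuity. By \eqref{eq:JE} and \eqref{eq:c2} we have $E(R)\ge c_2^2/|B_1|$. Hence $0<E(2R)\le LE(R)$ with $L=\e_1|B_1|/c_2^2$, and \eqref{eq:goal} is Lemma \ref{lem:freq}(b).

This proves \eqref{eq:main}. The two conditions of Definition \ref{def:Ainfty} follow, with $\e=1$. For the first, compare the averages over $B_r(x)$ and $B_{2r}(x)$ on each side of \eqref{eq:main}. For the second, bound the left-hand side of \eqref{eq:main} from below by $\fint_{B_{2r}(x)}|Du|$.
\end{proof}

We record the usual consequence for the zero set of the gradient.

\begin{cor}\label{cor:ae}
If $u$ is a non-constant minimizer in $\Omega$, then $Du\ne0$ a.e.
\end{cor}

\begin{proof}
Fix $x\in\Omega$. By Corollary \ref{cor:ucp}, $u$ is not constant on any ball. Theorem \ref{thm:main}, after rescaling, gives a constant $C$ such that, for all small balls $B$ centered at $x$,
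\[
0<\fint_B|Du|^2\le C\bigg(\fint_B|Du|\bigg)^2\le C\,\frac{|B\cap\{Du\ne0\}|}{|B|}\fint_B|Du|^2.
\]
Hence $\{Du=0\}$ has no point of density one.
\end{proof}

\section{Unique continuation for the projected image}\label{sec:proj}

In this section $N=\overline M$. Recall that, for $y\in\cN(\partial M)$, the kernel of $\nabla\Pi(y)$ is spanned by $\nu(\Pi(y))$. Note also that
\begin{equation}\label{eq:tangent}
\nu(u(x))\cdot Du(x)=0\qquad\text{if }x\in\Omega\setminus\Sigma\text{ and }u(x)\in\partial M,
\end{equation}
because the signed distance from $u$ to $\partial M$ is $C^1$ near such a point and has a minimum there.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
If $u$ is constant, take $y_0=\Pi(u)$. Otherwise, by Corollary \ref{cor:ae}, we may remove a null set from $F$ so that $F\cap\Sigma=\emptyset$ and, for each $x\in F$, the range of $Du(x)$ is exactly the line spanned by $\nu(\Pi(u(x)))$. By \eqref{eq:tangent}, $F$ then lies in the open set $\{x\in\Omega\setminus\Sigma:u(x)\in M\}$. Choose a component $U$ of this set with $|F\cap U|>0$ and a point $x_0\in F\cap U$, and put
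\[
y_0:=\Pi(u(x_0)),\qquad h:=(u-y_0)\cdot\nu(y_0).
\]

We first show that $u(U)$ lies on a line, by an argument that goes back to Sampson \cite{S}. In $U$ we have $\Delta u=0$, so the $2\times2$ minors of $Du$ are analytic. They vanish on $F\cap U$, hence in all of $U$. Thus $Du$ has constant rank one near $x_0$, and there $u=\gamma\circ f$, with $\gamma$ a smooth unit-speed curve and $Df\ne0$. Since $\gamma''\perp\gamma'$, the equation
\[
0=\Delta u=|Df|^2\gamma''(f)+(\Delta f)\,\gamma'(f)
\]
gives $\gamma''(f)=0$. So, near $x_0$, the map $u$ takes values in the line through $u(x_0)$ with direction $\nu(y_0)$. This line passes through $y_0$, and by analyticity
\begin{equation}\label{eq:line}
u=y_0+h\,\nu(y_0)\qquad\text{in }U.
\end{equation}
Moreover $h(x_0)>0$, and $h$ has no zero in $U$ because $y_0\notin M$. Hence $h>0$ in $U$.

Suppose that $U\ne\Omega\setminus\Sigma$. As $\Omega\setminus\Sigma$ is connected, it contains a point of $\partial U$. Expanding a ball centered at a nearby point of $U$, we find a ball $B'\subset U$ and a point $z\in\partial B'\cap\partial U$ with $z\in\Omega\setminus\Sigma$. Then $u(z)\in\partial M$, so \eqref{eq:line} and \eqref{eq:ray} force $h(z)=0$ and $u(z)=y_0$. Now \eqref{eq:tangent} says that $Dh(z)=0$, which contradicts Hopf's lemma in $B'$.

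Therefore $U=\Omega\setminus\Sigma$ has full measure. By (i), $\Delta u=0$ in $\Omega$, and \eqref{eq:line} extends to $\Omega$. The last assertion of the theorem is shown in Example \ref{ex:hook}.
\end{proof}

The following is an explicit version of \cite[Example 4.3]{FGKS2}.

\begin{ex}\label{ex:hook}
Let $M^c\subset\R^2$ be the union of the closed unit disk with the rectangles $[-3,0]\times[-1,-\frac12]$ and $[-3,-2]\times[-1,2]$, slightly enlarged near its finitely many non-smooth boundary points so as to be smooth. Define $u\colon(-2,1)\to\overline M$ by
\[
u(t)=(t,1)\quad\text{for }t\le0,\qquad u(t)=(\sin t,\cos t)\quad\text{for }t\ge0.
\]
This curve has unit speed and is the shortest path between its endpoints that avoids the open unit disk. Hence it is a minimizer. We have $\Pi\circ u=(-2,1)$ for $t$ near $-2$, whereas $\Pi\circ u=u$ is not constant for $t>0$.
\end{ex}

\section{Further remarks and an open problem}\label{sec:further}

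The proof of Theorem \ref{thm:main} never compares $u$ with a competitor. It applies to any class of maps that is closed under restriction, translation and dilation of the domain, and in which (i)--(iv) and Lemma \ref{lem:routine}(b) hold. In particular, it applies to the more general targets with boundary mentioned in \cite[Remark 1.5]{FGKS2} whenever these properties are available for them.

Another such class is that of \emph{stationary} harmonic maps into a closed manifold which carries no non-constant harmonic $2$-sphere. For these maps (iii) is due to Bethuel \cite{B} and (iv) to Lin \cite{Lin}, so Theorem \ref{thm:main} holds for them as well. Property (iv) cannot simply be omitted. Indeed, let $\sigma\colon\R^2\to\mathbb S^2$ be the inverse stereographic projection. The smooth harmonic maps $u_k(x)=\sigma(kx)$ satisfy \eqref{eq:hyp} uniformly, but $\int_{B_2}|Du_k|^2\to8\pi$ while $\int_{B_1}|Du_k|\to0$.

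Finally, once $K$ and $\e_0$ are given, the only constant in the proof that is not explicit is the one in Lemma \ref{lem:lower}.

\begin{prob}[Size of the constant]
For fixed $n$, $N$ and $\Lambda$, how fast does the best constant in \eqref{eq:main} grow as $\lambda\downarrow0$?
\end{prob}

\end{document}
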